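# Predicting a last-passage time without a free-boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glover and Hulley showed that the stopping time closest in $L^1$ to a last-passage time of a transient diffusion is the first passage above an explicit level. We give a one-page proof that uses only the strong Markov property and the two formulas that define scale and speed. The idea is to waive the running cost above the candidate level. Never stopping is then optimal, and the threshold rule achieves the same expected cost without using the waiver. The proof also covers the case in which the equation for the level has no root.

## 1. The theorem

Let $a>0$ and $b$ be Borel functions on $(0,\infty)$, with $(1+|b|)/a^2$ locally integrable. Under $\mathsf P_x$, let $X$ be a weak solution of
$$dX_t=b(X_t)\,dt+a(X_t)\,dB_t,\qquad X_0=x,$$
up to its exit time $\zeta$ from $(0,\infty)$. The filtration $(\mathcal F_t)$ satisfies the usual conditions. The scale function and speed measure are given by
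$$s'(y)=\exp\Big(-\int^y \frac{2b}{a^2}\Big),\qquad m(dy)=\frac{2\,dy}{a^2(y)s'(y)}.$$
As in [GH], assume that
$$s(0+)=-\infty,\qquad s(\infty)=0,\qquad m(0,1)<\infty .$$
Then $X_t\to\infty$ as $t\uparrow\zeta$ [KS, Proposition 5.5.22]. Explosion is allowed, and we set $X_t=\infty$ for $t\ge\zeta$.

Fix $z>0$ and let $\gamma=\sup\{t\ge0:X_t=z\}$, with $\sup\emptyset=0$. The problem is to minimise
$$J_x(\tau)=\mathsf E_x\big(|\gamma-\tau|-\gamma\big)$$
over integrable stopping times $\tau$. When $\gamma$ is integrable, this is the same as minimising $\mathsf E_x|\gamma-\tau|$.

Define
$$c(y)=1-2\Big(\frac{s(y)}{s(z)}\wedge1\Big)\quad(0<y\le\infty),\qquad F(y)=\int_0^y c\,dm\quad(0<y<\infty).$$
The function $c$ increases from $-1$ to $1$ and has exactly one zero. So the continuous function $F$ first decreases strictly from $F(0+)=0$ and then increases strictly. It has at most one zero in $(0,\infty)$. Call this zero $r$, and put $r=\infty$ if there is none. In both cases,
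$$F<0\ \text{ on }(0,r),\qquad c>0\ \text{ on }[r,\infty],\qquad m(0,r)<\infty. \tag{1}$$
The last claim holds for $r=\infty$ because $m(0,\infty)=\infty$ would force $F(y)\to+\infty$.

**Theorem.** *For every $x\in(0,\infty)$, the stopping time $\sigma=\inf\{t\ge0:X_t\ge r\}$ is integrable and minimises $J_x$. Moreover,*
$$\min_\tau J_x(\tau)=\min_\tau\mathsf E_x\int_0^\tau c(X_t)\,dt=v(x),\qquad\text{where}\quad v(x)=-\int_0^r s(x\vee y)\,c(y)\,m(dy). \tag{2}$$

For $r<\infty$ this is the main theorem of Glover and Hulley [GH, Theorem 4.3]. Indeed, $v(x)=-s(x)F(r)=0$ for $x\ge r$, and for $x<r$ splitting the integral at $x$ gives their formula (3.3). All references to [GH] are to the arXiv version.

## 2. Previous work and what is new

**The known proof.** Glover and Hulley first reduce the problem to one with running cost $c$, by a device used earlier in [U, DPS]. We keep this reduction and reprove it in Step 1. They then:

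1. compute the cost of every threshold rule (Lemma 3.1) and differentiate in the threshold;
2. show that the resulting candidate solves a free-boundary problem (Proposition 4.1);
3. determine its sign in three cases (Lemma 4.2);
4. verify optimality using Peskir's local time-space formula, smooth fit, localisation and a passage to the limit (Theorem 4.3).

I know of no simpler proof of their theorem in the literature.

**Related results.** Ren [R] treats a weighted loss for downward transient diffusions, and Baurdoux and Pedraza [BP] treat spectrally negative Lévy processes. Running-cost problems with measurable coefficients are solved through free-boundary problems and variational inequalities in [RU, GNO].

The method closest to ours is the representation of value functions as potentials, due to Salminen [S] and developed in [MS, CM]. In particular, Crocce and Mordecki [CM, Section 3] have a discounted analogue of the equation $F(r)=0$, and they use the sign of a potential taken over the continuation region. They work with a positive discount rate and a non-terminating diffusion. Their proof relies on Dynkin's least-excessive-majorant theorem, the Riesz representation and an inversion formula for the reward. We use none of these three.

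**What is new.** The main contribution is the proof. One application of Fubini's theorem and one of the strong Markov property replace items 2–4, and a monotone limit replaces item 1. The candidate value function is never differentiated. There is no differential equation, smooth fit, local time or localising sequence, and no theorem of optimal stopping theory is used. The facts we assume about diffusions are all used in [GH] as well.

The argument also gives three things beyond the statement and proof in [GH].

- It covers $r=\infty$, where $\sigma=\zeta$. The existence of a root is taken for granted in [GH], but it can fail in one of that paper's own examples (Section 4.3).
- It applies directly to Borel coefficients. The verification in [GH] uses that $v$ is $C^2$ on $(0,r]$, which need not hold for such coefficients.
- It shows that the optimal stopping time is unique (Section 4.1).

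## 3. The proof

We use the strong Markov property of $X$ (see [ES]) and the two formulas that characterise scale and speed. If $0<\alpha<x<\beta<\infty$ and $T$ is the exit time from $(\alpha,\beta)$, then
$$\mathsf P_x(X_T=\alpha)=\frac{s(\beta)-s(x)}{s(\beta)-s(\alpha)}, \tag{A}$$
and, for Borel $f\ge0$,
$$\mathsf E_x\int_0^{T}f(X_t)\,dt=\int_\alpha^\beta\frac{s(x\wedge y)-s(\alpha)}{s(\beta)-s(\alpha)}\,\big(s(\beta)-s(x\vee y)\big)\,f(y)\,m(dy). \tag{B}$$
See [RY, Section VII.3] or [KT, Section 15.3]. The appendix recalls their derivation for Borel coefficients.

**Step 1: reduction to a running cost.** Starting from $y$, the process visits $z$ with probability $(s(y)/s(z))\wedge1$. For $y\le z$ this holds because $X$ is continuous and tends to $\infty$. For $z<y<\infty$, take $\alpha=z$ and let $\beta\uparrow\infty$ in (A). For $y=\infty$ it is trivial.

For $t>0$, the event $\{\gamma\ge t\}$ says that $X$ visits $z$ during $[t,\infty)$. Hence $\mathsf E_x(1-2\cdot\mathbf 1_{\{\gamma\ge t\}}\mid\mathcal F_t)=c(X_t)$. Since $|\gamma-\tau|-\gamma=\tau-2(\gamma\wedge\tau)$, Fubini's theorem gives, for integrable $\tau$,
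$$J_x(\tau)=\int_0^\infty\mathsf E_x\Big[\mathbf 1_{\{t<\tau\}}\big(1-2\cdot\mathbf 1_{\{\gamma\ge t\}}\big)\Big]dt=\mathsf E_x\int_0^\tau c(X_t)\,dt. \tag{3}$$

**Step 2: $v$ is the cost of never stopping when costs above $r$ are waived.** In (B), let $\alpha\downarrow0$ and then $\beta\uparrow\infty$. The fraction increases to $1$, then $s(\beta)$ increases to $0$, and $T$ increases to $\zeta$. By monotone convergence,
$$\mathsf E_x\int_0^\zeta f(X_t)\,dt=-\int_0^\infty s(x\vee y)\,f(y)\,m(dy). \tag{4}$$
Taking $f=\mathbf 1_{(0,r)}$ shows that the total time spent below $r$ has mean at most $|s(x)|\,m(0,r)<\infty$. This time is at least $\sigma$, so $\sigma$ is integrable.

The same bound lets us apply (4) to the bounded signed function $g=c\,\mathbf 1_{(0,r)}$. As $g(\infty)=0$, we get
$$\mathsf E_x\int_0^\infty g(X_t)\,dt=v(x), \tag{5}$$
with absolute convergence. This also holds at $x=\infty$, where both sides vanish.

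**Step 3: the sign of $v$.** Insert $-s(x\vee y)=\int_x^\infty\mathbf 1_{\{y<u\}}\,ds(u)$ into the definition of $v$. Fubini's theorem gives
$$v(x)=\int_x^\infty F(u\wedge r)\,ds(u). \tag{6}$$
The integrand is negative for $u<r$ and zero for $u\ge r$. So $v<0$ on $(0,r)$ and $v=0$ on $[r,\infty]$.

**Step 4: comparison.** Let $\tau$ be an integrable stopping time. Splitting the integral in (5) at $\tau$ and applying the strong Markov property gives
$$\mathsf E_x\int_0^\tau g(X_t)\,dt=v(x)-\mathsf E_x\,v(X_\tau).$$
Since $c=g+c\,\mathbf 1_{[r,\infty]}$ and $v\le0$, equation (3) becomes
$$J_x(\tau)=v(x)+\mathsf E_x|v(X_\tau)|+\mathsf E_x\int_0^\tau c(X_t)\,\mathbf 1_{\{X_t\ge r\}}\,dt. \tag{7}$$
The last two terms are nonnegative, by (1). Both vanish for $\tau=\sigma$, because $X_\sigma\ge r$ and $X_t<r$ for $t<\sigma$. Therefore $J_x(\tau)\ge v(x)=J_x(\sigma)$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

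### 4.1 Uniqueness

*Every optimal $\tau$ equals $\sigma$ almost surely.*

If $\tau$ is optimal, the last two terms of (7) vanish. The first gives $X_\tau\ge r$, so $\tau\ge\sigma$. The second says that $X$ spends zero time in $[r,\infty]$ before $\tau$. It therefore suffices to show that $X$ spends positive time in $[r,\infty]$ during every interval $(\sigma,\sigma+\varepsilon)$.

This is clear if $r=\infty$ or $x>r$. Otherwise $X_\sigma=r$, and by the strong Markov property we may start at $r$. Fix $\alpha<r$ and let $\beta\downarrow r$. Then (A) and (B) give
$$\mathsf P_r(X_T=\beta)\to1,\qquad \mathsf E_rT\le\big(s(\beta)-s(r)\big)\,m(\alpha,\beta)\to0.$$
So $X$ almost surely exceeds $r$ at arbitrarily small times. Continuity of the paths finishes the argument. ∎

### 4.2 The two characterisations of the boundary in [GH]

Let $r<\infty$. Every rule with a finite threshold is integrable, by the bound in Step 2. Since $\sigma$ is such a rule and is optimal among all integrable stopping times, $r$ solves the one-dimensional optimisation over thresholds, with value $v$.

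The free-boundary problem follows from (6), which gives $v'(x)=-s'(x)F(x\wedge r)$. Thus $v'$ is locally absolutely continuous, $v(r)=v'(r)=0$, and
$$\tfrac12a^2v''+bv'=-c\qquad\text{a.e. on }(0,r).$$
The equation holds everywhere on $(0,r)$ if $a$ and $b$ are continuous.

Finally, $c=-1$ on $(0,z]$. Monotone convergence in (2) shows that $v(0+)>-\infty$ exactly when $\int_0^z|s|\,dm<\infty$, that is, when $0$ is an entrance boundary.

### 4.3 The root need not exist

Take $a(y)=y^2$ and $b(y)=y^2+y^3$. This is [GH, Example 5.4] with $\lambda=\kappa=1$ and $p=2$. Here
$$s(y)=1-e^{2/y},\qquad m(dy)=y^{-2}e^{-2/y}\,dy,$$
and all the assumptions hold. Substitute $u=e^{-2/y}$, so that $dm=du/2$, and put $q=e^{-2/z}$. Then
$$\int_0^\infty c\,dm=\frac12-q-\frac{q}{1-q}\int_q^1\Big(\frac1u-1\Big)du=\frac12-\frac{2/z}{e^{2/z}-1}.$$
For $z=2$ this equals $\frac12-\frac1{e-1}<0$. Since $F$ decreases from $0$ and then increases to this negative limit, it has no zero. By the theorem and Section 4.1, the unique optimal rule is the explosion time $\zeta$. No finite threshold is optimal.

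## Appendix: (A) and (B) for Borel coefficients

This is the textbook argument. We include it to show that no smoothness is hidden in the cited formulas.

We have $T<\infty$ almost surely, because $X$ tends to $\infty$. By [KS, Proposition 5.5.13], $Y_t=s(X_{t\wedge T})$ is a bounded continuous martingale, with $d\langle Y\rangle_t=(as')^2(X_t)\,dt$ before $T$. Optional stopping gives (A).

For (B), put $L=s(\alpha)$ and $R=s(\beta)$. For continuous $k\ge0$ on $[L,R]$, the function
$$w(\xi)=2\int_L^R\frac{(\xi\wedge\eta-L)(R-\xi\vee\eta)}{R-L}\,k(\eta)\,d\eta$$
is $C^2$, vanishes at $L$ and $R$, and satisfies $w''=-2k$. Apply the classical Itô formula up to $t\wedge T$, take expectations and let $t\to\infty$. This gives
$$\mathsf E_x\int_0^T k(Y_t)\,d\langle Y\rangle_t=w(s(x)).$$
Both sides integrate $k$ against finite measures, so the identity extends to all Borel $k\ge0$. Choosing $k(s(y))=f(y)/(as')^2(y)$ and substituting $\eta=s(y)$ gives (B).
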